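\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\npar}{\medskip\par\noindent\refstepcounter{equation}{\bf\theequation.}\ \ }
\newenvironment{mth}[1]{\medskip\par\noindent\refstepcounter{equation}{\bf\theequation.\ \ #1:}\ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\findemo}{\hfill$\square$\par\smallskip}
\newcommand{\un}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cart}{\mathsf{C}}
\newcommand{\Nb}{\overline{N}_G}
\newcommand{\Sp}{\mathcal{S}_p(G)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}_k}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\sscal}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

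\begin{document}
\centerline{\Large\bf Cartan matrices of Mackey algebras}\smallskip
\centerline{\Large\bf by ordinary characters}\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} For a finite group $G$ and a large enough field $k$ of characteristic $p$, Bouc computed the Cartan determinant of the Mackey algebra of $G$ over $k$. He also found the rank of the Cartan matrix of the cohomological Mackey algebra and of each of its blocks, and determined when these matrices are non singular. We give short proofs of the three theorems, in full generality. They follow from one change of variables in the scalar product of ordinary characters, which replaces the computations with primitive idempotents and M\"obius functions.
\medskip\par\noindent
{\bf AMS Subject Classification:} 18G05, 20C20, 20J06.\par\noindent
{\bf Keywords:} Mackey functor, Cartan matrix, $p$-permutation module, character, block.\par}

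\section{Introduction}
\npar Let $G$ be a finite group and $k$ a large enough field of characteristic~$p$. Th\'evenaz and Webb (\cite{TW}) introduced the {\em Mackey algebra} $\mu_k(G)$, whose modules are the Mackey functors, and reduced its study to that of the direct factor $\mu_k(G,\un)$, for $G$ and some of its subquotients. The {\em cohomological Mackey algebra} $co\mu_k(G)$ is a quotient of this factor.

In \cite{Bo}, Bouc proved three theorems on the Cartan matrices of these algebras. The first is a product formula for the Cartan determinant of $\mu_k(G,\un)$ (Theorem~\ref{A} below). The second gives the rank of the Cartan matrix of $co\mu_k(G)$, and says that the rank is maximal exactly for $p$-nilpotent groups with cyclic Sylow $p$-subgroups (Theorem~\ref{B}). The third is the analogue for blocks (Theorem~\ref{C}).

\npar These Cartan matrices are Gram matrices of forms on the ring of $p$-permutation modules. In \cite{Bo}, the forms are evaluated on the primitive idempotents of that ring, taken over a field of characteristic~0. This requires an explicit formula for the idempotents, due to Bouc and Th\'evenaz, then a description of their Brauer quotients, and a computation with M\"obius functions of posets of invariant subgroups. Blocks are handled by a separate argument, which constructs two bases for the span of the characters of $p$-permutation modules.

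None of these steps is needed here. We write the Cartan numbers as sums of ordinary character values, over pairs $(Q,g)$ with $Q$ a $p$-subgroup and $g\in N_G(Q)/Q$. Giving $Q$ and the $p$-part of $g$ amounts to giving a linear character $\lambda$, with kernel $Q$, of a $p$-subgroup $R$. Collecting terms according to $R$ turns the form into a sum of weighted scalar products of Brauer characters, the weights being sums of inverse orders $1/|\lambda|$. These weights are the factors in Bouc's formula. The cohomological algebra corresponds to keeping only the faithful~$\lambda$, and its blocks to restricting the same identity to a subspace.

\npar The new point is this change of variables (Lemmas~\ref{bijection} and~\ref{weights}). The identity between character values that goes with it is known: it is the easy half of the description of the trivial source ring by Boltje and Carman (\cite{BC} Theorem~A, see also \cite{Mc} Theorem~6.1). From \cite{Bo} we keep the starting point, recalled in~\ref{Gram}, the idea of combining triangularity with the Brauer--Nesbitt determinant, the group theoretic end of the proof of Theorem~\ref{B}, and the extension argument of~\ref{converse}. No result of \cite{Bo} is assumed.

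Among later works, Rognerud (\cite{Ro}) explains the appearance of nilpotent blocks by means of equivalences between blocks, and Oda (\cite{Od}) rewrites the determinant formula in terms of deflation in the Burnside ring. We know of no earlier proof of that formula besides the original one.

\npar Section~\ref{Mackey} contains the background, the change of variables, and the determinant formula. Section~\ref{coMackey} treats $co\mu_k(G)$, and Section~\ref{blocks} its blocks.

\section{The Mackey algebra}\label{Mackey}
\npar We write $\Sp$ for the set of $p$-subgroups of $G$, and $H_{p'}$ for the set of $p'$-elements of a group $H$. Square brackets around such a set indicate representatives of conjugacy classes. For $R\in\Sp$, set $\Nb(R)=N_G(R)/R$. For $s\in\Nb(R)$, let $\gen{sR}$ be the preimage of $\gen{s}$ in $N_G(R)$. The order of a group element $x$ is $|x|$, and the Cartan matrix of an algebra $A$ is $\Cart(A)$. Modules are finitely generated.

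\npar\label{field} The theorems assume that $k$ is a splitting field for all the groups $\Nb(Q)$, $Q\in\Sp$. Each simple $\mu_k(G,\un)$-module takes as value, at some $p$-subgroup~$Q$, a simple $k\Nb(Q)$-module $V$ (\cite{TW} Sections~2 and~9). Its division algebra of endomorphisms therefore embeds in that of $V$, which is $k$. So $\mu_k(G,\un)$ and its quotient $co\mu_k(G)$ are split, and extending $k$ does not change their Cartan matrices.

In the proofs we thus take $k$ algebraically closed. We fix a complete discrete valuation ring $\mathcal{O}$ of characteristic~0 with residue field $k$, containing the $|G|$-th roots of unity. We embed in $\C$ the field these roots generate, so that ordinary and Brauer characters are complex valued.

\npar\label{Brauer} Let $H$ be a subquotient of $G$. Denote by $\F(H)$ the space of class functions $H_{p'}\to\C$, with the scalar product
$$(f,f')_H=\frac{1}{|H|}\sum_{s\in H_{p'}}\overline{f(s)}\,f'(s),$$
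and by $\psi_U\in\F(H)$ the Brauer character of a $kH$-module $U$. The $\psi_E$, for $E$ indecomposable projective, form a basis of $\F(H)$ with Gram matrix $\Cart(kH)$. By Brauer and Nesbitt (\cite{BN} \S16),
\begin{equation}\label{BN}
\det\Cart(kH)=\prod_{s\in[H_{p'}]}|C_H(s)|_p.
\end{equation}

\npar\label{pperm} A {\em $p$-permutation module} is a direct summand of a permutation module. If $W$ is such a $kG$-module, its Brauer quotient $W[Q]$ at $Q\in\Sp$ is a $p$-permutation $k\Nb(Q)$-module. The $Q$-fixed elements of any $Q$-stable basis of $W$ give a basis of $W[Q]$. We use three standard facts (\cite{Br}, and \cite{Be} Section~3.11).
\begin{itemize}
\item[(a)] The indecomposable $p$-permutation $kG$-modules $M_{P,E}$ are parametrized by $P\in[\Sp]$ and an indecomposable projective $k\Nb(P)$-module $E$. One has $M_{P,E}[P]\cong E$, and $M_{P,E}[R]=0$ unless $R$ is conjugate to a subgroup of $P$.
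\item[(b)] If $Q\trianglelefteq R$ are $p$-subgroups, then $W[Q][R/Q]\cong W[R]$ as modules for $N_G(Q)\cap N_G(R)$.
\item[(c)] A $p$-permutation $kH$-module $U$ lifts to a $p$-permutation $\mathcal{O}H$-module, unique up to isomorphism. Call its character $\chi_U$. Homomorphisms lift too, so that
$$\dim_k\Hom_{kH}(U,U')=\frac{1}{|H|}\sum_{g\in H}\overline{\chi_U(g)}\,\chi_{U'}(g).$$
\end{itemize}
If $g\in H$ has $p$-part $u$ and $p'$-part $t$, it is classical that
\begin{equation}\label{value}
\chi_U(g)=\psi_{U[\gen{u}]}(t).
\end{equation}
To see this, split the lift of $U$ into the eigenspaces of $t$. The eigenspace for the eigenvalue $\zeta$ is a summand of a permutation module for the $p$-group $\gen{u}$, so it has a $u$-stable basis $X_\zeta$. Both sides are then equal to $\sum_\zeta\zeta\,|X_\zeta^u|$.

\npar\label{Gram} Let $\T$ be the complexified split Grothendieck group of $p$-permutation $kG$-modules. It has the $M_{P,E}$ as a basis. Define two hermitian forms on $\T$ by the following values on modules:
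\begin{align*}
\scal{V}{W}&=\dim_k\Hom_{kG}(V,W),\\
\sscal{V}{W}&=\sum_{Q\in[\Sp]}\dim_k\Hom_{k\Nb(Q)}(V[Q],W[Q]).
\end{align*}
The map $L\mapsto L(\un)$ matches the indecomposable projective $\mu_k(G,\un)$-modules with the $M_{P,E}$ (\cite{TW} 12.7 and~12.8). For two such projective modules, $\dim_k\Hom(L,L')=\sscal{L(\un)}{L'(\un)}$ (\cite{Res} Proposition~5.11). So $\Cart\big(\mu_k(G,\un)\big)$ is the matrix of $\sscal{\,\cdot}{\cdot\,}$ in the basis $(M_{P,E})$.

\npar\label{beta} Consider the linear map
$$\beta:\T\longrightarrow\bigoplus_{R\in[\Sp]}\F\big(\Nb(R)\big),\qquad W\longmapsto(\psi_{W[R]})_R.$$
List the $p$-subgroups by increasing order. By~\ref{pperm}(a), the matrix of $\beta$ in the bases $(M_{P,E})$ and $(\psi_E)$ is unitriangular. In particular $\beta$ is an isomorphism. The next two lemmas transport the form $\sscal{\,\cdot}{\cdot\,}$ along $\beta$. Note that $\Nb(R)$ acts on the group $\widehat{R}=\Hom(R,\C^\times)$.

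\begin{mth}{Lemma}\label{bijection}
There is a bijection between
\begin{itemize}
\item the pairs $(Q,g)$ with $Q\in\Sp$ and $g\in\Nb(Q)$, and
\item the triples $(R,s,\lambda)$ with $R\in\Sp$, $s\in\Nb(R)_{p'}$, and $\lambda\in\widehat{R}$ fixed by~$s$,
\end{itemize}
under which $Q=\ker\lambda$, and $\chi_{W[Q]}(g)=\psi_{W[R]}(s)$ for every $p$-permutation $kG$-module $W$.
\end{mth}
\pf Given $(Q,g)$, let $u$ and $t$ be the $p$-part and $p'$-part of $g$. Define $R$ by $R/Q=\gen{u}$, and let $\lambda$ be the character of $R/Q$ sending $u$ to $e^{2\pi i/|u|}$. As $t$ commutes with $u$, it normalizes $R/Q$ and fixes $\lambda$. Let $s$ be its image in $\Nb(R)$. By~(\ref{value}) and~\ref{pperm}(b),
$$\chi_{W[Q]}(g)=\psi_{W[Q][R/Q]}(t)=\psi_{W[R]}(s).$$
Given $(R,s,\lambda)$, we must take $Q=\ker\lambda$, and $u$ must be the element of $R/Q$ with $\lambda(u)=e^{2\pi i/|R:Q|}$. The group $\gen{sR}$ fixes $\lambda$, so it normalizes $Q$, and $R/Q$ is a central $p$-subgroup of $\gen{sR}/Q$. Hence $s$ has exactly one preimage $t$ of $p'$-order in $\gen{sR}/Q$, and $t$ commutes with $u$. Thus $(Q,ut)$ is the unique pair mapping to $(R,s,\lambda)$.\findemo

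\begin{mth}{Lemma}\label{weights}
For $R\in\Sp$, define $w_R\in\F\big(\Nb(R)\big)$ by $w_R(s)=\sum_\lambda 1/|\lambda|$, the sum being over the $\lambda\in\widehat{R}$ fixed by $s$. Then for all $p$-permutation $kG$-modules $V$ and $W$,
$$\sscal{V}{W}=\sum_{R\in[\Sp]}\big(\psi_{V[R]},\,w_R\,\psi_{W[R]}\big)_{\Nb(R)}.$$
\end{mth}
\pf Apply~\ref{pperm}(c) to each $\Nb(Q)$, and average over the $|G:N_G(Q)|$ conjugates of $Q$. Then use Lemma~\ref{bijection}, in which $|Q|=|R|/|\lambda|$:
\begin{align*}
\sscal{V}{W}&=\frac{1}{|G|}\sum_{(Q,g)}|Q|\;\overline{\chi_{V[Q]}(g)}\,\chi_{W[Q]}(g)\\
&=\frac{1}{|G|}\sum_{(R,s,\lambda)}\frac{|R|}{|\lambda|}\;\overline{\psi_{V[R]}(s)}\,\psi_{W[R]}(s).
\end{align*}
Summing over $\lambda$, and grouping the $|G:N_G(R)|$ conjugates of each $R$, gives the result.\findemo

\begin{mth}{Theorem}\label{A}
{\rm(Bouc)} Suppose that $k$ is a splitting field of characteristic~$p$ for each $\Nb(Q)$, $Q\in\Sp$. Then
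$$\det\Cart\big(\mu_k(G,\un)\big)=\prod_{R\in[\Sp]}\ \prod_{s\in[\Nb(R)_{p'}]}\Big(|C_{\Nb(R)}(s)|_p\sum_{x\in R/[\gen{sR},R]}\frac{1}{|x|}\Big).$$
\end{mth}
\pf Let $\mathsf{B}$ be the unitriangular matrix of $\beta$, and $\mathsf{M}(w_R)$ the matrix of multiplication by $w_R$ in the basis $(\psi_E)$ of $\F\big(\Nb(R)\big)$. By~\ref{Brauer} and~\ref{Gram}, Lemma~\ref{weights} reads
\begin{equation}\label{factor}
\Cart\big(\mu_k(G,\un)\big)={}^t\overline{\mathsf{B}}\cdot\Big(\bigoplus_{R\in[\Sp]}\Cart\big(k\Nb(R)\big)\,\mathsf{M}(w_R)\Big)\cdot\mathsf{B}.
\end{equation}
Here $\det\mathsf{B}=1$, and $\det\Cart\big(k\Nb(R)\big)$ is given by~(\ref{BN}). The matrix $\mathsf{M}(w_R)$ is diagonalizable, with eigenvalues $w_R(s)$ for $s\in[\Nb(R)_{p'}]$. Finally, the $s$-fixed elements of $\widehat{R}$ form the dual of the abelian group $R/[\gen{sR},R]$. A finite abelian group is isomorphic to its dual, so $w_R(s)$ is the sum over $x$ in the statement.\findemo

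\npar{\bf Example:} Take $G=S_3$ and $p=3$. The trivial subgroup contributes the factors $3$ and $1$. The subgroup of order~3 contributes $1+\frac13+\frac13$ for $s=1$, and $1$ for $s\neq1$. The product is $5$. This agrees with the Cartan matrix obtained directly from~\ref{Gram}, on the two projective and the two one dimensional modules:
$$\det\begin{pmatrix}2&1&1&0\\1&2&0&1\\1&0&2&0\\0&1&0&2\end{pmatrix}=5.$$

\section{The cohomological Mackey algebra}\label{coMackey}
\npar\label{coGram} The functor sending a $kG$-module to its fixed point Mackey functor is fully faithful, and it matches the $M_{P,E}$ with the indecomposable projective $co\mu_k(G)$-modules (\cite{TW} Section~16). So $\Cart\big(co\mu_k(G)\big)$ is the matrix of $\scal{\,\cdot}{\cdot\,}$ in the basis $(M_{P,E})$.

Now $\scal{V}{W}$ is the term $Q=\un$ of $\sscal{V}{W}$, and in Lemma~\ref{bijection} the condition $Q=\un$ means that $\lambda$ is faithful. Keeping only these terms in the proof of Lemma~\ref{weights} gives
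\begin{equation}\label{coweights}
\scal{V}{W}=\sum_{R\in[\Sp]}\big(\psi_{V[R]},\,v_R\,\psi_{W[R]}\big)_{\Nb(R)},
\end{equation}
where $v_R(s)$ is the sum of $1/|\lambda|$ over the faithful $\lambda\in\widehat{R}$ fixed by $s$. Such a $\lambda$ exists exactly when $R$ is cyclic and central in $\gen{sR}$, that is, when $\gen{sR}$ is cyclic. In that case all faithful $\lambda$ are fixed, and each has order $|R|$. So, with $\phi$ denoting Euler's function,
\begin{equation}\label{v}
v_R(s)=\begin{cases}\phi(|R|)/|R|&\text{if $\gen{sR}$ is cyclic,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Below, $\mathcal{C}_p(G)$ is the set of cyclic $p$-subgroups of $G$, and $c_p(G)=|[\mathcal{C}_p(G)]|$. We set $l_p(G)=|[G_{p'}]|$, and write $H\backslash X$ for the set of orbits of $H$ on $X$.

\begin{mth}{Theorem}\label{B}
{\rm(Bouc)} Let $k$ be as in Theorem~\ref{A}.
\begin{enumerate}
\item The rank of $\Cart\big(co\mu_k(G)\big)$ is the number of $G$-orbits of pairs $(R,s)$ with $R\in\Sp$, $s\in\Nb(R)_{p'}$ and $\gen{sR}$ cyclic. This number equals
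$$\sum_{R\in[\mathcal{C}_p(G)]}|N_G(R)\backslash C_G(R)_{p'}|=\sum_{t\in[G_{p'}]}c_p\big(C_G(t)\big).$$
\item The matrix $\Cart\big(co\mu_k(G)\big)$ is non singular if and only if $G=N\rtimes P$ for a $p'$-group $N$ and a cyclic $p$-group $P$. Its determinant is then
\begin{multline*}
\prod_{R\leq P}\Big(\frac{\phi(|R|)}{|R|}\Big)^{l_p(\Nb(R))}\det\Cart\big(k\Nb(R)\big)\\
=\prod_{R\leq P}\prod_{x}\Big(\frac{\phi(|R|)}{|R|}\,|C_{C_N(R)\rtimes(P/R)}(x)|_p\Big),
\end{multline*}
where $x$ runs through representatives of the orbits of $C_N(R)\rtimes P$ acting by conjugation on $C_N(R)$.
\end{enumerate}
\end{mth}
\pf By~(\ref{coweights}), the factorization~(\ref{factor}) holds for $co\mu_k(G)$, with $v_R$ in place of $w_R$. The matrices $\mathsf{B}$ and $\Cart\big(k\Nb(R)\big)$ are invertible, so the rank is the number of orbits of pairs $(R,s)$ with $v_R(s)\neq0$, that is, with $\gen{sR}$ cyclic. For such a pair, the coset $s$ contains a unique $p'$-element $t$ of $G$. We are therefore counting orbits of pairs $(R,t)\in\mathcal{C}_p(G)\times G_{p'}$ with $t$ centralizing~$R$. Choosing $R$ first, or $t$ first, gives the two sums of Assertion~1.

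The rank is maximal exactly when all the groups $\gen{sR}$ are cyclic. This says that every $p$-subgroup $R$ is cyclic, with $N_G(R)/C_G(R)$ a $p$-group. By Frobenius' normal complement theorem, it is equivalent to $G=N\rtimes P$ as stated. The subgroups of $P$ then represent the classes of $p$-subgroups, and taking determinants in the factorization gives the first product. The second follows by~(\ref{BN}), since $\Nb(R)\cong C_N(R)\rtimes(P/R)$ has $C_N(R)$ as its set of $p'$-elements.\findemo

\section{Blocks of the cohomological Mackey algebra}\label{blocks}
\npar Let $b$ be a block idempotent of $kG$, with defect group $D$. It determines a block $co\mu_k(b)$ of $co\mu_k(G)$, whose indecomposable projective modules correspond to the $M_{P,E}$ lying in $b$ (\cite{TW} Section~17, see also \cite{Ro}). So $\Cart\big(co\mu_k(b)\big)$ is the matrix of $\scal{\,\cdot}{\cdot\,}$ on the subspace $\T(b)$ of $\T$ spanned by these modules.

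Let $\Br_R:(kG)^R\to kC_G(R)$ be the Brauer homomorphism. The idempotent $\Br_R(b)$ is central in $kN_G(R)$, and it is non zero exactly when $R$ is conjugate to a subgroup of $D$. A {\em $b$-Brauer pair} $(R,c)$ consists of $R\in\Sp$ and a block $c$ of $kC_G(R)$ occurring in $\Br_R(b)$. Its stabilizer is written $N_G(R,c)$. The block $b$ is {\em nilpotent} if $N_G(R,c)/C_G(R)$ is a $p$-group for all such pairs (\cite{BP}). Let $\mathcal{C}_p(b)$ be the set of $b$-Brauer pairs with $R$ cyclic, and $\Irr(A)$ the set of isomorphism classes of simple modules of an algebra $A$.

\begin{mth}{Theorem}\label{C}
{\rm(Bouc)} Let $k$ be algebraically closed of characteristic $p$, and let $b$ be a block of $kG$.
\begin{enumerate}
\item One has
\begin{align*}
\rk\Cart\big(co\mu_k(b)\big)&=\sum_{R\in[\mathcal{C}_p(G)]}\big|N_G(R)\backslash\Irr\big(kC_G(R)\Br_R(b)\big)\big|\\
&=\sum_{(R,c)\in[\mathcal{C}_p(b)]}\big|N_G(R,c)\backslash\Irr\big(kC_G(R)c\big)\big|.
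\end{align*}
\item The matrix $\Cart\big(co\mu_k(b)\big)$ is non singular exactly when $D$ is cyclic and $b$ is nilpotent.
\end{enumerate}
\end{mth}

\npar We first restrict~(\ref{coweights}) to $\T(b)$. The normal $p$-subgroup $R$ acts trivially on simple $kN_G(R)$-modules. Let $\F_R(b)\subseteq\F\big(\Nb(R)\big)$ be the span of the Brauer characters of the simple $kN_G(R)\Br_R(b)$-modules. As $b$ varies, the $\Br_R(b)$ are orthogonal with sum~1, so $\F\big(\Nb(R)\big)=\bigoplus_b\F_R(b)$.

The action of $b$ on a module $W$ induces the action of $\Br_R(b)$ on $W[R]$, because $b-\Br_R(b)$ is a sum of relative traces from proper subgroups of $R$. Hence $\beta$ maps $\T(b)$ into $\bigoplus_R\F_R(b)$. Since $\beta$ is an isomorphism and $\T=\bigoplus_b\T(b)$, it follows that
$$\beta\big(\T(b)\big)=\bigoplus_{R\in[\Sp]}\F_R(b).$$
By~(\ref{coweights}), the form on $\T(b)$ is thus the orthogonal sum of the forms $(f,v_Rf')_{\Nb(R)}$ on the spaces $\F_R(b)$.

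If $R$ is not cyclic, then $v_R=0$. If $R$ is cyclic, then by~(\ref{v}) the function $v_R$ is a positive constant on $(C_G(R)/R)_{p'}$, and zero elsewhere. In this case the form on $\F_R(b)$ is positive semidefinite, and its radical is the kernel of the restriction map
$$\rho_R:\F_R(b)\longrightarrow\F\big(C_G(R)/R\big).$$
Consequently
\begin{equation}\label{rank}
\rk\Cart\big(co\mu_k(b)\big)=\sum_{R\in[\mathcal{C}_p(G)]}\rk\rho_R.
\end{equation}
Moreover $\F_R(b)\neq0$ exactly when $\Br_R(b)\neq0$. So {\em the matrix $\Cart\big(co\mu_k(b)\big)$ is non singular if and only if $D$ is cyclic and $\rho_R$ is injective for all $R\leq D$.}

\npar Let $R$ be cyclic. By Clifford's theorem, $\rho_R$ sends each irreducible Brauer character in $\F_R(b)$ to a positive multiple of the sum of the Brauer characters in one $N_G(R)$-orbit on $\Irr\big(kC_G(R)\Br_R(b)\big)$. Every orbit occurs: for the orbit of $S$, take a simple quotient of $\mathrm{Ind}_{C_G(R)}^{N_G(R)}S$. The orbit sums are linearly independent, so $\rk\rho_R$ is the number of orbits. With~(\ref{rank}), this is the first formula of Assertion~1. Sorting the simple modules by their block $c$ gives the second.

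\npar Suppose that $D$ is cyclic and $b$ is nilpotent. Let $R\leq D$, and let $x$ be a $p'$-element of $N_G(R)$ outside $C_G(R)$. By nilpotence, $x$ fixes no $b$-Brauer pair $(R,c)$. A $kN_G(R)\Br_R(b)$-module $M$ is the direct sum of the $cM$ over these pairs, so its restriction to $\gen{x}$ is a sum of modules induced from proper subgroups. Hence $\psi_M(x)=0$. Thus all functions in $\F_R(b)$ vanish outside $C_G(R)/R$, and $\rho_R$ is injective. The Cartan matrix is therefore non singular.

\npar\label{converse} Suppose conversely that the Cartan matrix is non singular, so that $D$ is cyclic and $\rho_D$ is injective. Choose a $b$-Brauer pair $(D,c)$, and set $C=C_G(D)$ and $I=N_G(D,c)$. We use the following standard properties of blocks with abelian defect group: $kCc$ has a unique simple module $S$, and $m=|I:C|$ is prime to $p$ (\cite{Na} Chapter~9); and $b$ is nilpotent if $m=1$ (\cite{BP} 1.ex.3).

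The stabilizer of $S$ in $N_G(D)$ is $I$. The group $I/C$ is a $p'$-group of automorphisms of a cyclic $p$-group, hence is cyclic. By Clifford theory (\cite{Na} Chapter~8), $S$ has $m$ pairwise non isomorphic extensions to $I$, and they induce to $m$ pairwise non isomorphic simple $kN_G(D)$-modules. Each of these restricts to $C$ as the sum of the distinct conjugates of $S$. Their Brauer characters are therefore $m$ distinct elements of $\F_D(b)$ with the same image under $\rho_D$. So $m=1$, and $b$ is nilpotent. This proves Theorem~\ref{C}.\findemo

\end{document}
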